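# Critical exponents of the $O(N)$ models at order $1/N$ to all orders of the derivative expansion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the $1/N$ coefficients of the exponents $\eta$, $\nu$ and $\omega$ of the three-dimensional $O(N)$ models at every order of the derivative expansion of the nonperturbative renormalization group, for an arbitrary smooth regulator. This allows us to study the convergence of the scheme at a strongly coupled fixed point. For every fixed smooth regulator, the standard expansion produces a real pole in the regulated propagator at infinitely many orders. The pole comes from a single function, the $\rho\rho$ vertex. When this vertex is not replaced by a polynomial, binomial averages of successive orders converge geometrically to the exact coefficients for the Wetterich regulator. The ratio is at most $1/2$ for $\eta$ and $\nu$, and at most $3/5$ for $\omega$. At order $1/N$, this replaces an apparent rate of convergence by a proven error bound.

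## I. Introduction

Critical points in three dimensions are strongly coupled, and few methods give their exponents with a controlled error. Resummed perturbation theory, Monte-Carlo simulations and the conformal bootstrap each do so for some class of systems. The nonperturbative renormalization group (NPRG) [1] applies very broadly. Its main approximation, the derivative expansion (DE), keeps only a finite number of gradients in the effective action. Its predictive power depends on knowing how the error varies with that number.

Balog *et al.* [2] argued, by analogy with a massive theory, that each order divides the error by a factor between 4 and 9. They observed this for the Ising model up to $\mathcal O(\partial^6)$. De Polsi, Balog, Tissier and Wschebor [3] computed $\eta$, $\nu$ and $\omega$ for the $O(N)$ models at $\mathcal O(\partial^4)$, found the same apparent rate, and based their error bars on it. The most recent calculation [4] is again at $\mathcal O(\partial^6)$, for $N=1$.

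Statements valid at all orders are of two kinds. At $N=\infty$ the DE gives the exponents exactly [5–8], so there is no convergence to test. Within the loop expansion, Morris and Tighe [9] found convergence for the two-loop beta function in four dimensions. Morris [10] has since shown that the DE of higher vertices diverges at two loops, and has argued that the expansion is asymptotic. The large-order behavior of an individual exponent at the three-dimensional fixed point has remained unknown.

We address this question at order $1/N$. This is the first order at which the DE is inexact, and it contains diagrams with any number of loops. We obtain three results:

1. Closed formulas for the three exponents at every order of the DE and for every smooth regulator.
2. A proof that the standard DE is not even defined at infinitely many orders, whatever the fixed smooth regulator.
3. A modified DE, with finitely many running functions, that converges geometrically to the exact coefficients at an explicit rate.

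We work order by order in $1/N$ and make no claim of uniformity in $N$. In particular, we do not improve the numerical estimates of Ref. [3] at finite $N$. What we strengthen is the convergence statement on which their error bars rest.

Section II defines the approximation schemes and Sect. III reviews the $N=\infty$ solution. Section IV derives the exponents, and Sect. V treats convergence and error bounds. The technical estimates are in the Appendices.

## II. Nonperturbative renormalization group and derivative expansion

### A. The flow equation

We take $d=3$ and write $\int_q=\int d^3q/(2\pi)^3$ and $\rho=\phi_a\phi_a/(2N)$. With $t=\log(k/\Lambda)$, the effective action obeys [1]

$$\partial_t\Gamma_k=\tfrac12\,{\rm Tr}\big[\partial_tR_k\,(\Gamma_k^{(2)}+R_k)^{-1}\big].\tag{1}$$

We absorb the field renormalization $Z_k$ into $\phi$, with $\eta=-\partial_t\log Z_k$, and set $R=R_k/Z_k$. A dot denotes $k\partial_k$ acting only on $R$. In explicit formulas $k=1$ and $y=q^2$.

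We assume that $R(y)\ge0$ is smooth, decreases rapidly with all its derivatives, and has $R(0)>0$. We also assume that, for some $0<y_0\le\infty$, one has $\dot R>0$ for $y<y_0$ and $R=0$ for $y\ge y_0$. This includes the families $\alpha y/(e^y-1)$ and $\alpha e^{-y}$ used in Ref. [3]. By the Wetterich regulator we mean $R=y/(e^y-1)$.

### B. The derivative expansion and its completion

At order $\mathcal O(\partial^{2j})$, the *standard* DE keeps all invariant terms with at most $2j$ derivatives. One inserts this ansatz in Eq. (1) and projects the result onto the same terms. We use the full prescription, in which products of vertices are not truncated before the projection [4]. For $j=0$ the kinetic term is frozen and $\eta=0$.

In a uniform field,

$$\Gamma^{(2)}_{ab}(q)=\delta_{ab}K(q;\rho)+\frac{\phi_a\phi_b}{N}\,\lambda(q;\rho).\tag{2}$$

We call $\lambda$ the $\rho\rho$ vertex. In the standard DE it is a polynomial of degree $j$ in $y$. Below, $T_j$ denotes the Taylor polynomial of degree $j$.

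The *completed* DE adds one term to the ansatz,

$$\frac N2\int_x\partial_\mu\rho\;Y(\rho,-\partial^2)\,\partial_\mu\rho,\qquad Y(\rho,y)=O(y^{j}).\tag{3}$$

This term has more than $2j$ derivatives, and it adds $yY$ to $\lambda$. Fix an integer $M\ge j$. The Taylor coefficients of $\lambda$ up to $y^M$ run, with flows read from that of Eq. (2). The rest of $Y$ is fixed by

$$\frac1{\lambda(y;\rho)}=\big(T_M\lambda^{-1}\big)\big(\chi(y)\big).\tag{4}$$

Here $\chi$ is smooth, $\chi(y)=y$ for $y\le M/8$, and $0\le\chi(y)\le\min(y,M/4)$ everywhere. Thus $\lambda$ is replaced by a Padé approximant that levels off at large momentum.

This scheme can be written down at any $N$ and has finitely many running functions of $\rho$. We also allow $M=\infty$, meaning that the whole function $\lambda(q;\rho)$ runs. Momentum-dependent terms like Eq. (3) were used in Refs. [8, 11].

## III. Review of the $N=\infty$ solution

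At leading order, $\Gamma_k=\frac12\int_x(\partial\phi)^2+N\hat\Gamma[\rho]$, where [5, 7, 8]

$$\partial_t\hat\Gamma=\tfrac12{\rm Tr}\,\dot R\,\big(-\partial^2+R+\delta\hat\Gamma/\delta\rho\big)^{-1}.\tag{5}$$

Let $U$ be the potential in $\hat\Gamma$ and let $\sigma=U'(\rho)$. Define

$$G(q;\sigma)=\frac1{q^2+R+\sigma},\qquad B(q;\sigma)=\int_pG(p)\,G(p+q).$$

Note that $\dot G=-\dot RG^2$. We expand about the minimum $\sigma=0$ and write $[X]_r$ for the coefficient of $\sigma^r$ in $X$.

The first two variations of Eq. (5) at uniform $\rho$ are

$$\partial_t\sigma=\tfrac12U''\!\int_p\dot G,\qquad \partial_t\lambda=\tfrac12\,\partial_\rho\lambda\int_p\dot G-\tfrac12\lambda^2\dot B .$$

At fixed $\sigma$ they become

$$\partial_t(2\rho)=-\int_p\dot G,\qquad \partial_t(2/\lambda)=\dot B.\tag{6}$$

No other vertex appears. Equation (6) therefore holds in each of our schemes, for all the Taylor coefficients of $\lambda$ that run.

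Introduce the moments

$$\mu_i(\sigma)=-\sum_{r\ge0}\frac{\sigma^r}{2i+1-2r}\int_pp^{2i}\,[\dot G]_r .\tag{7}$$

They have dimension $2i+1$ and satisfy $\partial_t\mu_i=-\int_pp^{2i}\dot G$. The solutions of Eq. (6) that we need are

$$2\rho=\mu_0(\sigma)+2v'(\sigma),\qquad 2/\lambda=B+2v''(\sigma),\tag{8}$$

where $v$ does not depend on $k$.

At the fixed point $v=0$. Indeed, an integration constant would be a power series in $\sigma$ and $q^2$ of odd dimension, and so must vanish. An infinitesimal $v=v_r\sigma^r$ is an eigenperturbation, with $\delta U=-v$ at fixed $\rho$. Since $v_r$ has dimension $3-2r$, the cases $r=1$ and $r=2$ give $\nu=1$ and $\omega=1$.

Let $b(q;\sigma)$ be the fixed-point value of $2/\lambda$ as it enters the loop, and let $b_r=\partial(2/\lambda)/\partial v_r$ at fixed $\sigma$. Then $b_1=0$ in every scheme, and

$$\begin{array}{lll}\text{standard:}& b=1/T_j[B^{-1}],& b_2=4\,T_j[B^{-2}]\big/\big(T_j[B^{-1}]\big)^2,\\[2pt] \text{completed:}& b=(T_MB)(\chi(y)),& b_2=4.\end{array}\tag{9}$$

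For $M=\infty$, $b=B$.

## IV. Critical exponents at order $1/N$

### A. A closed equation

At order $1/N$ the number of couplings grows quickly with $j$. We avoid listing them by using a bilocal variable, as in collective field theory [12], and restricting the flow to the helical fields

$$\phi=(a_1\cos p_1x,\ a_1\sin p_1x,\ a_2\cos p_2x,\ a_2\sin p_2x,\ \dots).$$

For these fields the Gram kernel is translation invariant:

$$\phi_a(x)\phi_a(x')=N\int_pn(p)\,e^{ip(x-x')},\qquad 2\rho=\int_pn .$$

Terms containing a derivative of $\rho$, such as Eq. (3), vanish on them. The ansatz reduces to $N$ times the volume times a function $f$ of $\rho$ and of the moments $n_\alpha=\int_pp^\alpha n$, where $\alpha$ is a multi-index and $|\alpha|\ge 2$ is even. The function $f$ is a polynomial in the $n_\alpha$, of total degree $\sum|\alpha|\le2j$. For $N$ large compared with $j$, these moments vary independently.

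Regard $\Gamma_k$ as a functional of the Gram kernel. Its Hessian with respect to $\phi$ then has two parts.

- The first is $\delta_{ab}$ times the first variation with respect to the kernel. On a helical field it is translation invariant, and therefore equals $2\,\delta f/\delta n(q)$.
- The second carries its indices on the fields. It contributes to Eq. (1) at relative order $1/N$, so only its leading term $\phi_a(x)\lambda(x-x')\phi_b(x')/N$ is needed.

By cyclicity of the trace, the second part contributes the dot derivative of $\frac12{\rm Tr}\log(1+\lambda\,n*G)$, where $*$ is convolution in momentum. Up to terms of order $N^{-2}$,

$$\partial_tf-\eta\int_pn\frac{\delta f}{\delta n}=\frac12\int_q\frac{\dot R-\eta R}{2\,\delta f/\delta n+R}+\frac SN,\qquad S=\int_q\frac{n*\dot G}{2/\lambda+2\,n*G}.\tag{10}$$

The DE amounts to writing $n*G=\sum_\alpha n_\alpha\partial^\alpha G/\alpha!$, and likewise for $\dot G$, and keeping the terms of total degree at most $2j$. We denote this projection by $P_j$.

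We seek the fixed point and its two eigenperturbations as expansions in $1/N$. Their leading terms are those of Sect. III, and their coefficients are smooth near the minimum. Set

$$f=\tfrac12\int_pp^2n+U+\frac{f_1}N,\qquad \eta=\frac{\eta_1}N,\qquad \partial_tv_r=\frac{\gamma_r}N\,v_r .$$

The eigenvalues are then $2r-3+\gamma_r/N$. Writing $\nu=1+\nu_1/N$ and $\omega=1+\omega_1/N$, we have $\nu_1=\gamma_1$ and $\omega_1=\gamma_2$.

To first order in $v_r$, the $1/N$ term of Eq. (10) is

$$\Big(\partial_t-\int_p\dot G\frac{\delta}{\delta n}\Big)f_1=\eta_1A+\gamma_rv_r\sigma^r+P_jS,\tag{11}$$

where

$$A=\tfrac12\int_pp^2n+\sigma\rho-\tfrac12\int_pRG .$$

The operator on the left only lowers or preserves the degree, so the projection does not affect it.

### B. The exponents at every order

Let $n^*_\alpha(\sigma)$ be the isotropic tensors whose radial moments are the $\mu_i(\sigma)$. Put $m_\alpha=n_\alpha-n^*_\alpha(\sigma)$, and let $m$ be the trace of the rank-two tensor $m_{\mu\nu}$. By Eqs. (6) and (7), the operator in Eq. (11) annihilates $\sigma$ and every $m_\alpha$. In these coordinates it is simply $k\partial_k$.

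The combination $\mu_1+\sigma\mu_0-\int_pRG$ has $t$-derivative $-\int_p(\dot G/G+\dot RG)=0$. Its coefficients in $\sigma$ have odd dimension, so it vanishes. Hence

$$A=\tfrac12m+\sigma v'(\sigma).$$

Now expand $f_1$, which has dimension 3, in monomials of $\sigma$, $m_\alpha$ and $v_r$. Their dimensions are $2$, $1+|\alpha|$ and $3-2r$. Each coefficient is a power of $k$, and $k\partial_k$ annihilates it precisely when the monomial has dimension 3. The only such scalar monomials are $m$, $v_1\sigma$ and $v_2\sigma^2$. Equation (11) is therefore solvable if and only if

$$\tfrac12\eta_1+(P_jS)\big|_{m}=0,\qquad r\eta_1+\gamma_r+(P_jS)\big|_{v_r\sigma^r}=0,\tag{12}$$

where the bar selects the coefficient of the monomial. Letting $\eta$ vary with $v_r$ adds only a term $v_rm$, which does not affect these conditions.

To evaluate them, we count pairs of derivatives with a parameter $z$, similar to the one used in Ref. [10]. Define

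$$\Pi(q;z,\sigma)=\sum_{i\ge0}\frac{z^i\mu_i(\sigma)}{(2i+1)!}\nabla_q^{2i}G(q;\sigma),\qquad D=b+2\Pi .\tag{13}$$

Let $\dot\Pi$ be the same series with $\dot G$ in place of $G$, the moments being unchanged. To first order in $m$ and $v$,

$$n*G=\Pi+\tfrac16\,zm\nabla^2G+2v'G ,$$

and similarly for $n*\dot G$. The projection $P_j$ is $T_j$ in $z$, evaluated at $z=1$. Inserting this in Eq. (12) proves the following.

**Theorem 1.** *Define the power series*

$$H(z)=-\frac z3\int_q\Big[\frac{\nabla^2\dot G}{D}-\frac{2\dot\Pi\,\nabla^2G}{D^2}\Big]_0,\tag{14}$$

$$C_r(z)=\int_q\Big[2r\sigma^{r-1}\Big(\frac{\dot G}{D}-\frac{2\dot\Pi G}{D^2}\Big)-\frac{b_r\dot\Pi}{D^2}\Big]_r ,\tag{15}$$

*with $b$ and $b_r$ given by Eq. (9). Whenever these integrals exist, the standard or completed DE at order $\mathcal O(\partial^{2j})$ gives*

$$\eta_1^{(j)}=T_jH(1),\qquad \nu_1^{(j)}=-T_j(H+C_1)(1),\qquad \omega_1^{(j)}=-T_j(2H+C_2)(1).\tag{16}$$

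The coupled fixed-point equations and their stability matrix are thus reduced to quadratures. In the standard scheme $H$ and $C_r$ depend on $j$ through $b$. In the completed scheme they do not, and successive orders are partial sums of fixed series.

### C. A check at lowest order

At $j=0$ smoothness of the regulator is not needed, and we can use Litim's choice $R=(1-y)\theta(1-y)$ [13]. With $c_0=1/(6\pi^2)$, Eqs. (7) and (8) give

$$\rho=c_0\big(1+2\sigma-\sigma^2+\tfrac45\sigma^3+\dots\big).$$

Let $\rho'=d\rho/d\sigma$ and $E=(1+\sigma)\rho'+2\rho=4c_0(1+\sigma-\frac25\sigma^2+\dots)$. Then

$$C_1(0)=\big[-2c_0\rho'/E^2\big]_1=\tfrac34,\qquad C_2(0)=\big[4c_0(\rho-\sigma\rho')/E^2\big]_2=\tfrac65 .$$

At $N=100$ this gives $\nu\simeq0.9925$ and $\omega\simeq0.9880$. The numerical values in Ref. [3], at the same order and for the related regulator $\Theta^3$, are $0.9924$ and $0.9880$.

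## V. Expansion parameter and error bounds

### A. Breakdown of the standard expansion

At the minimum $\rho_0=\mu_0(0)/2>0$, the inverse longitudinal propagator of the standard DE at $N=\infty$ is

$$L_j(y)=y+R(y)+2\rho_0\lambda_j(y),\qquad \lambda_j=T_j[2/B(y;0)].$$

It is positive at $y=0$. Let $y_*$ be the radius of convergence of the Taylor series of $1/B(y;0)$.

**Theorem 2.** *For every regulator of Sect. II A, $L_j$ changes sign in $(0,y_0)$ for infinitely many $j$. If $y_*<\infty$, then for each $y_1>y_*$ it changes sign in $(0,\min(y_0,y_1))$ for infinitely many $j$. One has $y_*=0$ for every compactly supported regulator, and $y_*<\infty$ for the Wetterich regulator.*

The proof is in Appendix A. At these orders the propagator has a pole where $\dot R\neq0$, and the loop integrals at order $1/N$ do not exist. This has no counterpart in the loop expansion, where the propagator is expanded about the free one.

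The theorem also covers the strict prescription used in Ref. [3]. That prescription has the same propagators, and it coincides with the full one at $N=\infty$, where the vertices carry no loop momentum. There is no conflict with the accuracy observed at low orders, since a pole may then lie far in the tail of $\dot R$.

### B. Convergence of the completed expansion

Reference [3] improves its central values by averaging two successive orders, with weights $7/8$ and $1/8$. Iterating an average of this kind gives the Euler means [14]

$$\bar X_n=\sum_{j=0}^n\binom nj\theta^j(1-\theta)^{n-j}X^{(j)} .\tag{17}$$

They use only the results up to order $\mathcal O(\partial^{2n})$. The exact coefficients are [15]

$$\eta_1=\frac8{3\pi^2},\qquad \nu_1=-\frac{32}{3\pi^2},\qquad \omega_1=-\frac{64}{3\pi^2}.\tag{18}$$

**Theorem 3.** *Use the completed DE with the Wetterich regulator. Take $\theta=1/2$ for $X=\eta_1$ or $\nu_1$, and $\theta=2/5$ for $X=\omega_1$. There are constants $M_0$ and $c>0$ such that, for $M_0\le M\le\infty$, the integrals of Theorem 1 exist at every order. Moreover, for every $\kappa>1-\theta$ there is a constant $C$ such that*

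$$|\bar X_n-X|\le C\,(\kappa^n+e^{-cM})\qquad\text{for all } n \text{ and all } M\ge\max(n,M_0),\tag{19}$$

*where $X$ is the exact value (18).*

Taking $M$ to be a large enough fixed multiple of $n$ gives a sequence of finite truncations whose error is $O(\kappa^n)$.

*Proof.* Let $F_M$ be $H$, $-H-C_1$ or $-2H-C_2$, according to the exponent, so that $X^{(j)}=T_jF_M(1)$. Put $a=1/2$ for $\eta_1$ and $\nu_1$, and $a=1/3$ for $\omega_1$. We use three facts, proved in Appendices B and C:

1. $F_M$ is analytic for ${\rm Re}\,z>-a$, and bounded on compact subsets uniformly in $M\ge M_0$.
2. $F_M(1)-F_\infty(1)=O(e^{-cM})$.
3. $F_\infty(1)$ is the value (18).

Since $\sum_jX^{(j)}z^j=F_M(z)/(1-z)$, summing Eq. (17) gives

$$\sum_n\bar X_nu^n=\frac{F_M(z(u))}{1-u},\qquad z(u)=\frac{\theta u}{1-(1-\theta)u}.$$

The map $z(u)$ fixes $0$ and $1$. It sends the disc $|u|<1/(1-\theta)$ onto the half-plane ${\rm Re}\,z>-\theta/(2-2\theta)$, and our choices of $\theta$ make this ${\rm Re}\,z>-a$.

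For $1-\theta<\kappa<1$, apply Cauchy's formula on the circle $|u|=1/\kappa$, which encloses the pole at $u=1$. This gives

$$|\bar X_n-F_M(1)|\le\frac{\kappa^{n+1}}{1-\kappa}\,\max_{|u|=1/\kappa}|F_M(z(u))| .\tag{20}$$

The three facts then yield Eq. (19). ∎

For $M=\infty$, Eq. (20) is an explicit bound on the distance to the exact coefficient. The bound is weaker for $\omega$ because $\omega$ involves $G^3$, which decays more slowly in position space than $G$ or $G^2$.

## VI. Conclusion and perspectives

We have solved the DE of the three-dimensional $O(N)$ models for $\eta$, $\nu$ and $\omega$ at order $1/N$ and at all orders in derivatives. The standard expansion cannot converge with any fixed smooth regulator, because it fails to exist at infinitely many orders. Treating one vertex non-polynomially and averaging successive orders gives a scheme that does converge geometrically. This is consistent with the divergences of Ref. [10], which concern the unaveraged standard series.

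Several questions remain. Theorem 2 does not cover regulators that change with the order, as they do under the principle of minimal sensitivity. Theorems 1 and 3 concern the full prescription, and Theorem 3 is proved for one regulator. Its ratios are upper bounds, larger than the $1/9$–$1/4$ observed at low orders, and we have not shown that the averaging is necessary. Finally, Eqs. (4) and (17) can be used at any $N$, but their performance at small $N$ has yet to be tested.

## Appendix A: Proof of Theorem 2

Set $\sigma=0$. In position space,

$$B=\int d^3x\,G(x)^2\,\frac{\sin q|x|}{q|x|}.$$

The Taylor series of $B$ is therefore $B(0)\sum_ia_i(-y)^i$, with

$$a_i=\frac{\int|x|^{2i}G^2}{(2i+1)!\int G^2}>0 .$$

The Cauchy–Schwarz inequality gives

$$\frac{a_{i+1}}{a_i}\ge\frac{a_i}{a_{i-1}}\,\frac{2i(2i+1)}{(2i+2)(2i+3)}.\tag{A1}$$

Also, $G(q)-1/q^2$ is integrable and decreases rapidly, so $B\sim1/(8q)$ at large $q$.

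### 1. The series has positive radius

In this case $G(x)^2$ has an exponential moment, so $G(q)$ and $B(q)$ are analytic in a strip. Then $R$ is real-analytic, which forces $y_0=\infty$. Since $B>0$, the function $\lambda=2/B$ is analytic along $[0,\infty)$.

Suppose $y_*<y_1<\infty$ and that $\lambda_j(y_1)\ge-C$ for all $j$. The series

$$\sum_j\big(\lambda_j(y_1)+C\big)u^j=\frac{\lambda(y_1u)+C}{1-u}$$

has nonnegative coefficients and radius $y_*/y_1<1$. By Pringsheim's theorem, $\lambda$ is then singular at $y_*>0$, a contradiction. So $\liminf_j\lambda_j(y_1)=-\infty$, and $L_j(y_1)<0$ infinitely often.

Suppose instead $y_*=\infty$. If only finitely many Taylor coefficients of $\lambda$ were negative, $\lambda$ would either be a polynomial or grow faster than every power. Both contradict $\lambda\sim16\sqrt y$. So infinitely many $\lambda_j$ have a negative leading coefficient. For those with $j\ge2$, $L_j(y)\to-\infty$ as $y\to\infty$.

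For the Wetterich regulator, Eq. (B3) below shows that $B$ is entire in $y$ and of exponential type. It is not an exponential, so it has a zero by Hadamard's theorem. Hence $y_*<\infty$.

### 2. The series has zero radius

Here $y_*=0$. By the previous case, this includes all compactly supported regulators. We adapt the known fact that the reciprocal of a rapidly growing series is dominated by its linear term [16].

Fix $\delta=10^{-3}$. For large $Q$, put $A_i=a_i/Q^i$, and let $\ell\ge1$ be the first index with $A_\ell\ge\delta/\ell^2$. This index exists because the radius is zero, and it tends to infinity with $Q$. By its definition, $A_\ell/A_{\ell-1}>(1-1/\ell)^2$. For large $Q$, Eq. (A1) then gives $A_{\ell+1}\ge A_\ell/2$.

The coefficients $c_i$ of $1/\sum_iA_iw^i$ obey

$$c_i=-A_i-\sum_{h=1}^{i-1}A_hc_{i-h}\qquad(i\ge1).$$

Since $\sum_{h=1}^{i-1}h^{-2}(i-h)^{-2}\le14/i^2$, induction gives $|c_i|\le2\delta/i^2$ for $1\le i<\ell$. Two more steps of the recursion give

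$$|c_\ell+A_\ell|\le28\delta A_\ell,\qquad |c_{\ell+1}+A_{\ell+1}|\le32\delta A_\ell .$$

Thus $c_\ell$ and $c_{\ell+1}$ are both at most $-0.4A_\ell$, and $|c_\ell|\le2A_\ell$.

Fix $y_1>0$ and put $w=Qy_1$. For $w\ge8$ we have $\sum_{1\le i<\ell}|c_i|w^i\le16A_\ell w^{\ell-1}$. Let $j$ be the even one of $\ell$ and $\ell+1$. Then

$$\tfrac12B(0)\lambda_j(y_1)=\sum_{i\le j}c_i(-w)^i\le1+A_\ell w^j\big(-0.4+18/w\big).$$

Since $A_\ell\ge\delta/\ell^2$, this tends to $-\infty$ as $Q\to\infty$. So $L_j(y_1)<0$ infinitely often, for every $y_1>0$. ∎

## Appendix B: Analyticity of the generating functions

### 1. Gaussian representation

For the Wetterich regulator at $\sigma=0$, we have $G=\int_0^1e^{-sq^2}ds$ and $\dot G=-2e^{-q^2}$, as in Refs. [9, 10]. It follows that:

- $[G]_r=(-1)^rG^{r+1}$ is a superposition of Gaussians $e^{-sq^2}$, of finite total weight, with $0\le s\le r+1$.
- $[\dot G]_r=(-1)^r(r+1)G^r\dot G$ is such a superposition with $1\le s\le r+1$.

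Define

$$\Xi_{rr'}(z)=-\int_p[\dot G]_r(p)\,[G]_{r'}(q+\sqrt z\,p),$$

and define $\dot\Xi_{rr'}$ in the same way with $[\dot G]_{r'}$ in place of $[G]_{r'}$. Both are superpositions, with $u\ge1$ and $s\le r'+1$, of

$$\int_pe^{-up^2-s(q+\sqrt zp)^2}=\big(4\pi(u+zs)\big)^{-3/2}\exp\Big(-\frac{q^2su}{u+zs}\Big).\tag{B1}$$

They are therefore analytic for ${\rm Re}\,z>-1/(r'+1)$. On compact subsets of this half-plane, $|\Xi|\le C$ and $|\dot\Xi|\le Ce^{-cq^2}$ for all $q$. The second bound holds because $s\ge1$ in $\dot\Xi$.

For $g=\sum_ig_iz^i$, the operator

$$I_rg=\sum_{i<r}\frac{g_iz^i}{2i+1-2r}+\int_0^1\frac{d\xi}{\xi^{2r}}\Big(g(\xi^2z)-\sum_{i<r}g_i\xi^{2i}z^i\Big)\tag{B2}$$

divides $g_i$ by $2i+1-2r$. By Cauchy's estimates it preserves analyticity and the above bounds in the half-plane. Equations (7) and (13) give

$$[\Pi]_r=\sum_{r_1+r_2=r}I_{r_1}\Xi_{r_1r_2},$$

and likewise for $\dot\Pi$. So $[\Pi]_r$ and $[\dot\Pi]_r$ are analytic for ${\rm Re}\,z>-1/(r+1)$. On compact subsets the first is bounded and the second has Gaussian decay in $q$.

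### 2. Absence of zeros

At $\sigma=0$, Eqs. (B1) and (B2) give

$$B=4(4\pi)^{-3/2}\beta(q),\qquad 2\Pi=4(4\pi)^{-3/2}\int_0^1d\xi\,J(q,\xi^2z),$$

where

$$\beta=\int_0^1\!d\xi\int_0^1\!\frac{dw}{(1+w)^{3/2}}\,e^{-q^2\xi^2w/(1+w)},\qquad J=\int_0^1\!\frac{ds}{(1+zs)^{3/2}}\,e^{-q^2s/(1+zs)}.\tag{B3}$$

**Lemma.** *If ${\rm Re}\,z\ge-1/2$, then ${\rm Re}\,J\ge-0.92\,\beta$ for all $q$. Consequently $2\,{\rm Re}\,\Pi\ge-0.92\,B$.*

*Proof.* For real $z$ we have $J>0$. By conjugation we may assume ${\rm Im}\,z<0$. Put $\zeta=1/(1+z)$. Then $|\zeta-1|\le1$, so ${\rm Re}\,\zeta>0$ and $0<{\rm Im}\,\zeta\le1$. The substitution $\tau=s/(1+zs)$ gives

$$J=\int_0^\zeta(1-z\tau)^{-1/2}e^{-q^2\tau}\,d\tau .$$

The original path and all paths used below lie in the region ${\rm Im}(1-z\tau)\ge0$ and avoid the branch point, so the deformations are allowed. For real $\tau\ge0$ the integrand has positive real part.

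*Case $q^2\,{\rm Im}\,\zeta\le3\pi/4$.* Integrate from $0$ to ${\rm Re}\,\zeta$, then vertically to $\zeta$. At the two ends of the vertical segment, $1-z\tau$ equals $1-z\,{\rm Re}\,\zeta$ and $\zeta$. Both lie in the first quadrant, since ${\rm Re}\,z\,{\rm Re}\,\zeta<1$. The phase of the integrand on this segment, including $d\tau$, is therefore

$$\frac\pi2-\frac12\arg(1-z\tau)-q^2\,{\rm Im}\,\tau\in\Big[-\frac\pi2,\frac\pi2\Big].$$

Hence ${\rm Re}\,J\ge0$.

*Case $q^2\,{\rm Im}\,\zeta>3\pi/4$.* Then $q>q_0=\sqrt{3\pi/4}$. Write $J=\int_0^\infty-\int_\zeta^{\zeta+\infty}$, along horizontal rays. The first integral has positive real part. On the second ray $|1-z\tau|\ge{\rm Im}\,\zeta$, so

$${\rm Re}\,J\ge-\frac1{q^2\sqrt{{\rm Im}\,\zeta}}\ge-\frac1{q\,q_0}\ge-\frac{0.652}q .$$

Rescaling $\xi$ in Eq. (B3) shows that $q\beta(q)$ is increasing. The inequality $e^{-x}\ge1-x$ gives $\beta\ge\beta_0-\beta_1q^2$, with

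$$\beta_0=2-\sqrt2>0.5857,\qquad \beta_1=\tfrac13\big[\beta_0-\tfrac23(1-2^{-3/2})\big]<0.0517 .$$

Thus $q\beta(q)\ge q_0\beta(q_0)>0.71$. Since $0.652/0.71<0.92$, the claim follows. ∎

### 3. Uniformity in $M$

For $r\le2$, Eq. (B1) at $z=1$ shows that $[B]_r$ is a superposition, of finite total weight, of exponentials $e^{-\tau y}$. Here $\tau=su/(s+u)\le(s+u)/4\le1$. For $y\le M/4$, the Taylor remainder of $[B]_r$ is thus at most $Cy^{M+1}/(M+1)!\le C(e/4)^M$. Hence, uniformly in $y$,

$$[b]_r(y)=[B]_r(\chi(y))+O\big((e/4)^M\big).\tag{B4}$$

At $\sigma=0$, $B$ decreases with $y$ and satisfies $B\ge c/(1+q)$. So $B(\chi(y))$ is at least $B(y)$, and also at least $c'/\sqrt M$. For large $M$, Eq. (B4) then gives $b\ge0.96\,B$. With the Lemma,

$${\rm Re}\,D\ge0.04\,B\ge\frac{c}{1+q}\qquad(\sigma=0,\ {\rm Re}\,z\ge-\tfrac12).$$

Every term in Eqs. (14) and (15) contains a coefficient of $\dot G$, $\nabla^2\dot G$ or $\dot\Pi$, which has Gaussian decay. The other factors grow at most polynomially in $q$, uniformly in $M$. The functions $H$ and $C_1$ involve orders $r\le1$ in $\sigma$, and $C_2$ involves $r\le2$. This proves fact 1 of Sect. V B.

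For fact 2, split the integrals at $y=M/8$. Below this point $\chi(y)=y$, so Eq. (B4) bounds the difference by $O((e/4)^M)$. Above it, Gaussian decay makes both integrals $O(e^{-cM})$.

## Appendix C: Values at $z=1$

Take $M=\infty$ and work order by order in $\sigma$. In position space, define

$$n_*(x)=\frac{\cosh(\sqrt\sigma|x|)}{4\pi|x|}-G(x;\sigma).$$

The function $(-\nabla^2+\sigma)n_*$ is the Fourier transform of $RG$, which decreases rapidly. So $n_*$ is smooth.

We also have $\partial_tn_*=-\dot G$. By scaling, this reads

$$(1-2r+x\cdot\nabla)[n_*]_r=-[\dot G]_r .$$

Its only smooth solution is obtained by applying $I_r$ to $-[\dot G]_r(\sqrt z\,x)$ and setting $z=1$. Comparing with Appendix B 1, we find at $z=1$

$$\Pi(x)=n_*G,\qquad \dot\Pi(x)=n_*\dot G,\qquad D(x)=G^2+2n_*G ,$$

where the products are pointwise. This has two consequences.

First, at fixed $q$ and $\sigma$,

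$$\partial_tD=2\dot\Pi .$$

Second,

$$D(x)=(G+n_*)^2-n_*^2=(4\pi|x|)^{-2}+\text{a smooth function},$$

because $\sinh^2(\sqrt\sigma|x|)/|x|^2$ is a polynomial in $x^2$ at each order in $\sigma$. Also, $D(x)$ and its derivatives decay rapidly at infinity. Hence $[D]_r(q)=\delta_{r0}/(8q)$, up to terms that decrease faster than any power of $q$.

By the first consequence, the integrands in Eqs. (14) and (15) are the total $t$-derivatives of

$$\Phi_0=\Big[\frac{\nabla^2G}{D}\Big]_0,\qquad \Phi_1=\Big[\frac{2G}{D}\Big]_1,\qquad \Phi_2=\Big[\frac{4\sigma G+2}{D}\Big]_2 .$$

Each $\Phi$ is homogeneous of degree $-3$ in $(q,k)$ and finite at $q=0$. Thus $\partial_t\Phi=-q^{-2}\partial_q(q^3\Phi)$, and

$$\int_q\partial_t\Phi=-\frac1{2\pi^2}\lim_{q\to\infty}q^3\Phi .$$

At large $q$, $[\nabla^2G]_0\sim2/q^4$ and $[G]_1\sim-1/q^4$. By the second consequence, the three limits are $16$, $-16$ and $-32$. Therefore

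$$H(1)=\frac8{3\pi^2},\qquad C_1(1)=\frac8{\pi^2},\qquad C_2(1)=\frac{16}{\pi^2}.$$

Then $H(1)$, $-H(1)-C_1(1)$ and $-2H(1)-C_2(1)$ are the three values in Eq. (18). This proves fact 3.
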